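# GROUP ELIMINATION: A DICHOTOMY FOR RANDOM CLADOGRAMS AND THE RIGIDITY OF YULE TREES

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exchangeable family of random binary cladograms has Aldous's group elimination property if the removal of a clade leaves a copy of the model. We study all such families, with no branching or regularity assumption. We prove that there are exactly two degenerate ones, the comb and a double comb. Every other family charges every cladogram, and its number of cherries grows almost surely at a deterministic positive linear rate. At the opposite extreme, we show that if the leaves move away from the root, then the tree with four leaves is balanced with probability at most 1/3, with equality only for the Yule model. In particular, group elimination and the clade probabilities determine the Yule model, although no finite part of these conditions does. The proofs use Mellin transforms and a representation of pruning by branching random walks.

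## 1. Introduction.

A *cladogram* on a finite set $B$ is a rooted binary tree with leaves labeled by $B$. A *group* is the set of labels above a vertex. A *cherry* is a group of size two, and $X(t)$ is the number of cherries of $t$. A *comb* is a tree with at most one cherry. A tree with four leaves is either a comb or *balanced*. We write $t^\circ$ for the unlabeled shape of $t$, and $t\setminus G$ for the cladogram spanned by the leaves outside $G$.

DEFINITION 1 (Aldous [1]). For $n\ge1$, let $T_n$ be a random cladogram on $[n]=\{1,\dots,n\}$ with exchangeable labels. We call $(T_n,n\ge1)$ an *elimination family* if the following holds for all $m,k\ge1$: given that $G=\{m+1,\dots,m+k\}$ is a group of $T_{m+k}$, the tree $T_{m+k}\setminus G$ is distributed as $T_m$. The probabilities $c(m,k)$ of these conditioning events are the *group probabilities*.

The case $k=1$ is the weak sampling consistency studied by Pitman and Winkel [12]. On its own it allows a very large class of models; see [7] for the Markov branching case and [5, 8] in general. Three classical models satisfy Definition 1 for all $k$: the Yule, uniform and comb models. Their shapes are those of the $(\alpha,1-\alpha)$-tree growth processes of [4, 12] for $\alpha=0$, $1/2$ and $1$. Aldous [1] raised the problem of finding all elimination families and conjectured that there are no others; see also [15].

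Definition 1 is a tree analog of the deletion properties of Kingman [9] for partitions and of Gnedin and Pitman [6] for compositions. Those properties give recursions that determine the model. Here both the position and the shape of the deleted part are forgotten, and there are fewer equations than unknowns (Section 5). We know of no published result that restricts an arbitrary elimination family beyond sampling consistency. This paper gives two.

The first requires an addition to the classical list.

DEFINITION 2. In the *double comb model*, $J$ is uniform on $\{0,\dots,n\}$, two combs with $J$ and $n-J$ leaves are joined at the root, and the leaves are labeled uniformly at random. An empty comb is omitted.

By sampling consistency, we can and will realize every elimination family so that $T_n=T_{n+1}\setminus\{n+1\}$ for all $n$.

THEOREM 1. *The comb and double comb models are elimination families. Every other elimination family has the following properties:*

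(a) *every cladogram has positive probability;*

(b) *there is a constant $c>0$ such that $X(T_n)/n\to c$ almost surely.*

Thus an elimination family has either at most two cherries or linearly many. No intermediate growth rate is possible, not even $n/\log n$. For the Yule and uniform models, $c=1/3$ and $c=1/4$, respectively [10].

The second result concerns the most balanced families. Walk from the root of $T_n$ toward the leaves, tossing a fair coin at each branch point. Call the number $D_n$ of branch points visited the *harmonic depth*. Put
$$\beta=\mathbb P(T_4\text{ is balanced}).$$
In the Yule model, $\beta=1/3$ and $\mathbb ED_n=1+\frac12+\dots+\frac1{n-1}$.

THEOREM 2. *Let $(T_n)$ be an elimination family with $\sup_n\mathbb ED_n^3=\infty$. Then $\beta\le1/3$, and $\beta=1/3$ if and only if $(T_n)$ is the Yule model.*

The hypothesis holds whenever the distance from the root to the nearest leaf tends to infinity in probability. Among such families, one number therefore determines the Yule model. The following consequence needs no hypothesis on depths.

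COROLLARY 3. *The Yule model is the only elimination family with the group probabilities of the Yule model.*

For comparison, Steel [13] characterized the uniform model by sampling consistency and an invariance property of the root position.

We do not obtain a complete list of elimination families. Theorem 2 is silent on families of bounded harmonic depth, such as the uniform model. It also leaves open whether $\beta<1/3$ is possible when the depth is unbounded.

Section 2 extends elimination to infinite groups and bounds the variance of the number of cherries. In Section 3 these facts give an analytic continuation of the Mellin transform of $\mathbb EX(T_n)$, from which we deduce Theorem 1. In Section 4 we prove Theorem 2 by pruning. Section 5 shows that neither the passage to infinite trees nor the restriction to binary trees can be dispensed with.

## 2. First consequences of group elimination.

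### 2.1. *Two reformulations.*

By exchangeability, Definition 1 says that for $1\le k<n$ and every function $F$ of the shape,
$$\mathbb E\sum_{G\text{ group of }T_n,\ \#G=k}F(T_n\setminus G)=\lambda(n,k)\,\mathbb EF(T_{n-k}),\tag{1}$$
where $\lambda(n,k)=\binom nkc(n-k,k)\le n$ is the expected number of groups of size $k$.

Consider the double comb. It is sampling consistent, because $J$ is a uniform mixture of binomial variables. For $2\le k<n$, each side with at least $k$ leaves contains exactly one group of size $k$, and there are no others. Eliminating this group shortens that side by $k$. Hence (1) holds with $\lambda(n,k)=2(n-k+1)/(n+1)$. For the comb, (1) is trivial. This proves the first sentence of Theorem 1.

From now on, $(T_n)$ is an elimination family. By Kolmogorov's theorem, there is an exchangeable system of cladograms $T_B$, indexed by the finite sets $B\subset\mathbb Z$ and consistent under restriction, with $T_{[n]}=T_n$. For disjoint $A$ and $B$, let $[A|B]$ be the indicator that $A$ is a group of $T_{A\cup B}$. Definition 1 now reads
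$$[A|B]\text{ is independent of }T_B.\tag{2}$$

### 2.2. *Elimination of infinite groups.*

For a finite set $A$ with $\#A\ge2$, put
$$G(A)=A\cup\{i\notin A:[A|\{i\}]=0\}.$$
For finite $B\supset A$, the set $G(A)\cap B$ is the smallest group of $T_B$ that contains $A$. For $B$ disjoint from $A$, we have $[A|B]=1$ if and only if $B\cap G(A)=\varnothing$.

LEMMA 4. *Let $\mathcal A$ be the sure event or, if $\#A=4$, the event that $T_A$ is balanced. Let $S$ be finite and disjoint from $A$, and let $B\subset S$. Then the event $\mathcal A\cap\{S\setminus G(A)=B\}$ is independent of $T_B$.*

PROOF. Call a random variable *neutral* if its conditional mean given $T_B$ is constant. Linear combinations of neutral variables are neutral. By inclusion–exclusion, it suffices to show that $1_{\mathcal A}[A|B']$ is neutral whenever $B\subset B'\subset S$. For the sure event this follows from (2).

Now let $\#A=4$ and $A_i=A\setminus\{i\}$ for $i\in A$. If $A_i$ is a group of $T_{A_i\cup B'}$ and leaf $i$ is added, then either $A_i$ remains a group or $i$ falls strictly inside it. This gives
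$$[A|B']\,1_{\{A_i\text{ is a group of }T_A\}}=[A|B']-[A_i|B']+[A_i|B'\cup\{i\}],$$
which is neutral by (2). At most one $A_i$ is a group of $T_A$, and $T_A$ is balanced precisely when none is. □

We use negative integers as marked leaves. Let $\mathcal I$ be the $\sigma$-field of events invariant under finite permutations of $\mathbb N=\{1,2,\dots\}$. Let $A$ be a set of marked leaves. By de Finetti's theorem, given $\mathcal I$, the events $\{i\in G(A)\}$, $i\in\mathbb N$, are independent with a common probability $x(A)$. We have
$$x(A)>0\quad\text{a.s.}\tag{3}$$
Indeed, in any cladogram on $[n]$, each leaf has at most $\varepsilon n$ partners with which it shares a group of size at most $\varepsilon n$. So $\mathbb P(x(A)<\varepsilon)\le\varepsilon$.

DEFINITION 3. A random set $H\subset\mathbb N$ is *faithful* on an event $\mathcal F$ if, for all $n$ and $B\subset[n]$, the event $\mathcal F\cap\{H\cap[n]=B\}$ is independent of $T_B$.

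Let $A$ and $A'$ be disjoint finite sets of marked leaves. Lemma 4 gives three examples:

(i) $\mathbb N$ and $\mathbb N\setminus G(A)$ are faithful on the sure event.

(ii) If $\#A=4$, then $\mathbb N\setminus G(A)$ is faithful on $\{T_A\text{ is balanced},\,A'\cap G(A)=\varnothing\}$.

(iii) If $\#A'\ge2$, then $\mathbb N\setminus(G(A)\cup G(A'))$ is faithful on $\{A'\cap G(A)=\varnothing\}$.

For (ii), use the lemma with $S=[n]\cup A'$. For (iii), use it once with this $S$, and a second time to eliminate $G(A')$ from the remaining tree.

In each example, given $\mathcal I$, the set $H$ contains the integers independently with a common probability. We call this probability the *frequency* of $H$.

### 2.3. *Cherries.*

Put $\chi_n=\mathbb EX(T_n)$, with $\chi_0=\chi_1=0$. Deleting a leaf lowers $X$ by 0 or 1, and by 1 only if the leaf belongs to a cherry. Hence
$$0\le\chi_n-\chi_{n-1}\le2\chi_n/n.\tag{4}$$
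Eliminating a group $G$ destroys the cherries in it and creates at most one. Writing $X(G)$ for the number of cherries in $G$, we get
$$|X(t)-X(t\setminus G)-X(G)|\le1.\tag{5}$$

A *twig* is a maximal group of size at least two that spans a comb. Each twig contains one cherry, and each cherry lies in one twig. Call a twig *short* if it has size 2 or 3. Let $v_n\le\chi_n$ be the expected number of short twigs of $T_n$.

LEMMA 5. *We have* $\operatorname{Var}X(T_n)\le v_n\le16\,(\chi_n-\mathbb E\chi_{\mathrm{Bin}(n,1/2)})$.

PROOF. The variance vanishes for $n\le3$, so let $n\ge4$. Eliminating a cherry lowers $X$ by one if its twig is short, and leaves $X$ unchanged otherwise. Thus (1) with $k=2$ and $F=X$ gives
$$\mathbb EX(T_n)^2-v_n=\chi_n\chi_{n-2}\le\chi_n^2.$$

For the second inequality, keep each leaf of $t$ independently with probability $1/2$. Let $d$ be the number of twigs that lose all their leaves. The cherries of the restricted tree span disjoint groups of $t$. Each of these groups either contains at least two cherries of $t$, or lies in a twig that has not been lost. So the restricted tree has at most $X(t)-d/2$ cherries. Finally, each short twig is lost with probability at least $1/8$. □

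## 3. Mellin transforms and the proof of Theorem 1.

### 3.1. *Analytic continuation.*

Let $(N(t),t\ge0)$ be a standard Poisson process. For a sequence $a$ with $a_0=a_1=0$, and $0<\operatorname{Re}s<2$, put
$$\widehat a(s)=\int_0^\infty t^{-s-1}\,\mathbb Ea_{N(t)}\,dt=\sum_{n\ge2}a_n\frac{\Gamma(n-s)}{n!},$$
whenever the series converges absolutely. By Poisson thinning,
$$\text{the sequence }n\mapsto\mathbb Ea_{\mathrm{Bin}(n,u)}\text{ has transform }u^s\,\widehat a(s).\tag{6}$$
The transform $\widehat1(s)$ of the sequence $1_{\{n\ge2\}}$ satisfies $s\widehat1(s)\to1$ as $s\downarrow0$.

Since $\chi_n$ is nondecreasing, $\widehat\chi$ has abscissa of convergence
$$\gamma=\limsup_{n\to\infty}\frac{\log\chi_n}{\log n}\in[0,1].$$

We use two classical theorems [14, Chapters II and V] on $I(s)=\int_1^\infty t^{-s-1}F(t)\,dt$, where $F\ge0$ is nondecreasing.

- *Landau's theorem.* The real point of the line of convergence is a singularity of $I$.
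- *The Wiener–Ikehara theorem.* If $I$ converges for $\operatorname{Re}s>1$ and $I(s)-c/(s-1)$ extends continuously to $\operatorname{Re}s\ge1$, then $F(t)/t\to c$.

Both apply to $F(t)=\mathbb E\chi_{N(t)}$. The part of $\widehat\chi$ that comes from $t\le1$ is analytic for $\operatorname{Re}s<2$.

LEMMA 6. *Let $\mathcal E\in\mathcal I$. Let $H_1,\dots,H_k$ be sets as in* (i)–(iii), *each faithful on an event containing $\mathcal E$, with frequencies $u_1,\dots,u_k$. Suppose that, for some signs $\sigma_i$ and all $n$,*
$$\Bigl|\sum_i\sigma_iX(T_{H_i\cap[n]})\Bigr|\le2\qquad\text{on }\mathcal E.$$
*Put $f(s)=\mathbb E[\sum_i\sigma_iu_i^s;\mathcal E]$. Then:*

(a) *$f\widehat\chi$ extends analytically to the strip $\gamma/2<\operatorname{Re}s<2$;*

(b) *if $\gamma=0$ and $\liminf_{s\downarrow0}|f(s)|/s>0$, then*
$$\limsup_{s\downarrow0}s^2\widehat\chi(s)<\infty.\tag{7}$$

PROOF. Let $n_i=\#(H_i\cap[n])$ and $\rho_n=\mathbb E[\sum_i\sigma_i\chi_{n_i};\mathcal E]$. By (6), $\widehat\rho=f\widehat\chi$ for $\gamma<\operatorname{Re}s<2$. Faithfulness and Lemma 5 give
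$$\mathbb E\bigl[|X(T_{H_i\cap[n]})-\chi_{n_i}|;\mathcal E\bigr]\le\mathbb E\sqrt{v_{n_i}}.$$
Therefore
$$|\rho_n|\le2+\sum_i\mathbb E\sqrt{v_{n_i}}\le2+k\sqrt{\chi_n},$$
and (a) follows.

For (b), let $s>0$ be small. Lemma 5 and (6) give
$$\widehat v(s)\le16(1-2^{-s})\widehat\chi(s)\le16s\,\widehat\chi(s).$$
By (6) and the Cauchy–Schwarz inequality,
$$|f(s)|\,\widehat\chi(s)\le2\,\widehat1(s)+k\sqrt{\widehat1(s)\,\widehat v(s)}\le C\Bigl(s^{-1}+\sqrt{\widehat\chi(s)}\Bigr).$$
So $y=s^2\widehat\chi(s)$ satisfies $y\le C'(1+\sqrt y)$ and is bounded. □

### 3.2. *Families with few cherries.*

PROPOSITION 7. *If $\gamma=0$ and* (7) *holds, then $(T_n)$ is the comb or the double comb model.*

PROOF. *Step 1: balanced groups of size four are exponentially rare.* Take disjoint sets $A$ and $A'$ of $4$ and $r\ge1$ marked leaves. Let $H=\mathbb N\setminus G(A)$, with frequency $u$. Put
$$\mathcal E_r=\{T_A\text{ is balanced},\,A'\cap G(A)=\varnothing\},\qquad e_r=\mathbb P(\mathcal E_r)=\mathbb E[u^r;T_A\text{ is balanced}].$$
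Let $e_0=\beta$. Write $N=n+r+4$ and $X^+=X(T_{[n]\cup A\cup A'})$.

By (2), the event that a given pair in $[n]$ is a cherry of this tree is independent of $\mathcal E_r$. The expected number of cherries that contain a marked leaf is at most $2(r+4)\chi_N/N$. Using (4), we obtain
$$\mathbb E[X^+;\mathcal E_r]\le\chi_ne_r+C_r\chi_N/n.$$
On $\mathcal E_r$, the group $G(A)$ contains at least two cherries of this tree. So (5) gives $X^+\ge X(T_{H\cap[n]})+1$. As $H$ is faithful on $\mathcal E_r$,
$$e_r\le\mathbb E[\chi_n-\chi_{\#(H\cap[n])};\mathcal E_r]+C_r\chi_N/n.$$

Now take transforms. Since $\gamma=0$, the transform of the last term stays bounded as $s\downarrow0$. Hence
$$e_r\,\widehat1(s)\le\mathbb E[1-u^s;\mathcal E_r]\,\widehat\chi(s)+O(1).$$
Multiply by $s$, use $1-u^s\le s(1-u)/u$, and let $s\downarrow0$. By (7), there is a constant $C$, independent of $r$, such that
$$e_r\le C(e_{r-1}-e_r).$$
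So $e_r$ decays exponentially.

*Step 2: every proper group spans a comb.* We must show $e_1=0$. Suppose not, and put $\varepsilon=e_1/4$. Let $\mathcal B_n$ be the event that $T_n$ has a group that does not span a comb and has at least $\varepsilon n$ leaves outside it. Sampling five leaves from $T_n$ shows that $e_1\le\mathbb P(\mathcal B_n)+2\varepsilon$ for large $n$. Thus $\mathbb P(\mathcal B_n)\ge e_1/2$.

On $\mathcal B_n$, choose such a group that is minimal for inclusion. It consists of two combs, each with at least two leaves. By eliminating at most one group from each comb, we turn it into a balanced group of size four, in a tree with $m\ge\varepsilon n$ leaves.

The expected number of balanced groups of size four in $T_m$ is $\binom m4e_{m-4}$. Apply (1) at most twice, and sum over the at most $n^2$ choices of eliminated sizes. This gives
$$\mathbb P(\mathcal B_n)\le n^8\sup_{m\ge\varepsilon n}e_{m-4}\to0,$$
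a contradiction.

*Step 3: identification.* Let $\mathcal D$ be the event that some $T_n$ is not a comb. On $\mathcal D$, Step 2 shows that the splits at the first branch points of the $T_n$ are eventually consistent. They define an exchangeable partition of $\mathbb N$ into two blocks. Both blocks have positive frequency and span combs.

Hence $X(T_n)\to1+1_{\mathcal D}$, and eventually there are no short twigs. By bounded convergence and Lemma 5, $\mathbb P(\mathcal D)\in\{0,1\}$. The value 0 gives the comb.

Suppose that $\mathbb P(\mathcal D)=1$. Let $U\in(0,1)$ be the frequency of a block chosen by a fair coin, and put
$$q(i,j)=\binom{i+j}{i}\mathbb E[U^i(1-U)^j]>0.$$
For $i,j,k\ge2$, equation (1) reads
$$q(i+k,j)+q(i,j+k)=\lambda(i+j+k,k)\,q(i,j).$$
Compare two applications of this identity for $k$ with one application for $2k$. It follows that $q(i+k,j+k)/q(i,j)$ depends only on $k$ and $n=i+j$. Taking the ratio of the cases $k=3$ and $k=2$, we find that $q(i+1,j+1)/q(i,j)$ depends only on $n$, for $i,j\ge4$.

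Write $a=q(i+1,j)/q(i,j)$ and $b=q(i,j+1)/q(i,j)$. The definition of $q$ gives
$$(i+1)a+(j+1)b=n+1.$$
The same identity at $(i+1,j+1)$ shows that $(i+2)a+(j+2)b$ depends only on $n$. Hence so do $a+b$ and $(i-j)(a-b)$.

For even $n$, the last quantity vanishes at $i=j$. So $a=b$ whenever $i\ne j$, and also for $i=j$ by symmetry. Thus $q(i,n+1-i)$ is constant on $4\le i\le n-3$. Letting $n\to\infty$ shows that $U$ is uniform. This is the double comb. □

### 3.3. *The dichotomy.*

PROOF OF THEOREM 1. Assume that $(T_n)$ is neither the comb nor the double comb. Let $A$ and $A'$ be disjoint pairs of marked leaves.

(a) Let $\mathcal E\in\mathcal I$ be the event that every finite subset of $G(A)$ spans a comb. Suppose that $\mathbb P(\mathcal E)>0$. By (5), Lemma 6 applies to $\mathbb N$ and $\mathbb N\setminus G(A)$, with
$$f(s)=\mathbb E[1-(1-x(A))^s;\mathcal E].$$
By (3), $f>0$ on $(0,2)$ and $\liminf_{s\downarrow0}f(s)/s>0$. If $\gamma>0$, then $\widehat\chi$ extends analytically across $\gamma$, contrary to Landau's theorem. So $\gamma=0$ and (7) holds. This contradicts Proposition 7.

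Almost surely, therefore, every $G(\{i,j\})$ contains four leaves that span a balanced tree. Suppose that some leaves span the complete binary tree of depth $d$. Replacing each of its cherries $\{i,j\}$ by four such leaves gives the complete binary tree of depth $d+1$. So complete binary trees of all depths occur almost surely. Every shape is a restriction of one of these, and (a) follows by exchangeability.

(b) For $0<\eta\le1/4$, let $\mathcal E_\eta$ be the event that $A$ and $A'$ are the cherries of $T_{A\cup A'}$ and that $x=x(A)$ and $x'=x(A')$ are at most $\eta$. We have just found arbitrarily many disjoint groups $G(\{i,j\})$. Their frequencies sum to at most 1, so $\mathbb P(\mathcal E_\eta)>0$.

On $\mathcal E_\eta$, the groups $G(A)$ and $G(A')$ are disjoint. By (5), Lemma 6 applies to
$$\mathbb N,\qquad\mathbb N\setminus G(A),\qquad\mathbb N\setminus G(A'),\qquad\mathbb N\setminus(G(A)\cup G(A')),$$
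with signs $+,-,-,+$. Here
$$f(s)=s(s-1)h_\eta(s),\qquad h_\eta(s)=\mathbb E\Bigl[\int_0^{x}\!\!\int_0^{x'}(1-y-z)^{s-2}\,dz\,dy;\ \mathcal E_\eta\Bigr].$$
The function $h_\eta$ is entire and, by (3), positive on the real line. For any fixed complex $s$, the integrand has positive real part once $\eta$ is small, and then $h_\eta(s)\ne0$.

Lemma 6(a) now shows that $(s-1)\widehat\chi(s)$ extends analytically to $\gamma/2<\operatorname{Re}s<2$. By Landau's theorem, $\gamma\in\{0,1\}$. The case $\gamma=0$ is excluded by Lemma 6(b) and Proposition 7.

So $\gamma=1$. By Landau's theorem again, $\widehat\chi$ has a genuine simple pole at 1, with some residue $c>0$. It has no other singularity on the line $\operatorname{Re}s=1$. The Wiener–Ikehara theorem gives $\mathbb E\chi_{N(t)}\sim ct$. Since $\chi_n$ is monotone, $\chi_n\sim cn$.

Finally, $\operatorname{Var}X(T_n)\le n$ by Lemma 5. So $X(T_n)/n\to c$ almost surely along the squares. The full sequence converges because $X(T_n)$ is nondecreasing in $n$. □

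## 4. Pruning and the rigidity of the Yule model.

### 4.1. *Uniform pruning.*

Consider the Markov chain on cladograms in which each proper group, singletons included, is eliminated at rate 1. This is a version of the pruning of Aldous and Pitman [2].

For $A\subset[n]$ with $\#A=m$, let $L(A)$ be the number of branch points of $T_n$ that lie on the paths from the root to $A$. Of these, $m-1$ are branch points of $T_A$.

LEMMA 8. *Fix $m\le n$ and a function $\phi\ge0$. For shapes $t$ with $m$ leaves, the numbers*
$$Z(t)=\mathbb E\sum_{A\subset[n],\ \#A=m}2^{m-1-L(A)}\phi(L(A))\,1_{\{T_A^\circ=t\}}$$
*are proportional to $\mathbb P(T_m^\circ=t)$. Moreover, the group probabilities determine the law of $D_n$.*

PROOF. Start the pruning chain from $T_n$. Its jump rate from a tree with $l$ leaves is $2l-2$, whatever the shape. By (1) and induction on the number of jumps, the number of leaves is a Markov chain with rates $\lambda(l,k)$. Given that this number equals $m$ at time $s$, the shape is distributed as $T_m^\circ$.

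We can realize the chain by giving each branch point of $T_n$ an independent exponential clock of rate 2 and a fair coin. When the clock rings, the coin selects one of the two subtrees for elimination. A subtree is never emptied by clocks inside it. So these are indeed the required rates.

Put $q=e^{-2s}$. Given $T_n$, the set of leaves present at time $s$ equals $A$ with probability
$$q^{m-1}\Bigl(\frac{1-q}2\Bigr)^{L(A)-m+1}.$$
Sum over all $A$ of shape $t$ and take expectations. The result is proportional to $\mathbb P(T_m^\circ=t)$ for every $q\in(0,1)$. Comparing coefficients of powers of $1-q$ proves the first claim.

For $m=1$, the same formula shows that $\mathbb E(1-q)^{D_n}$ is the probability that only one leaf is present at time $s$. This depends only on the rates $\lambda$. □

The surviving leaves are the endpoints of a branching random walk up the tree. On a tree whose leaves are all at the same large depth, this walk is close to a Yule process, much as for reduced critical Galton–Watson trees [3]. We now make this comparison for an arbitrary tree.

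### 4.2. *An identity for two walks.*

Give the first branch point of $T_n$ height 0. A walk that visits $D$ branch points then visits heights $0,\dots,D-1$.

Say that two walks are *separated at $j$* if they take the same steps at heights below $j$, opposite steps at height $j$, and independent steps afterward. Let $D$ and $D'$ be their depths. Each has the law of $D_n$, and $D=D'$ unless both exceed $j$. Write $\mathbb E_j$ for expectation over $T_n$ and such a pair, and put
$$V_n=\sum_{j\ge0}\mathbb E_j(D-D')^2.$$

More generally, let $\tau$ be a plane binary tree with leaves $1,\dots,m$. Let $\mathbf j=(j_w)$ assign nonnegative integers to its branch points, strictly increasing away from the root. Run $m$ walks on $T_n$. The walks above $w$ move together below height $j_w$. At that height, a fair coin sends those on the left of $w$ into one subtree and those on the right into the other.

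Let $D^1,\dots,D^m$ be the depths of these walks. Any two of them are separated at $j_w$, where $w$ is their last common ancestor in $\tau$. Their joint law does not depend on the other heights.

Call the run *successful* if $j_w<D^i$ for every leaf $i$ above every $w$. The walks then end in a set $A$ of $m$ distinct leaves, and
$$L(A)=L:=\sum_iD^i-\sum_w(j_w+1)\ \ge\ \max_iD^i.$$
Each of the $2^{m-1}$ plane orderings of $T_A$ arises from exactly one pair $(\tau,\mathbf j)$, with probability $2^{-L(A)}$. Therefore
$$Z(t)=\sum_{\tau\text{ of shape }t}Z_\tau,\qquad Z_\tau=\sum_{\mathbf j}\mathbb E[\phi(L);\text{success}].\tag{8}$$

PROPOSITION 9. *Every elimination family has $\beta<1$ and satisfies, for $n\ge4$,*
$$V_n=\frac{4(1-3\beta)}{1-\beta}\,\mathbb E\binom{D_n}3+2\,\mathbb E\binom{D_n}2.\tag{9}$$

PROOF. Take $m=4$ and $\phi=1$. The comb has four plane versions. For each of them, success means $j_0<j_1<j_2<D$, where $D$ is the depth of a walk through all three branch points. So
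$$Z(\text{comb})=4\,\mathbb E\binom{D_n}3.$$
This is positive for $n\ge5$, so $\beta<1$ by Lemma 8.

The balanced tree has one plane version. With $R=(D-j-1)^+$ and $R'=(D'-j-1)^+$, summation over the two upper heights gives
$$Z(\text{balanced})=\sum_j\mathbb E_j[RR'].$$
Now $D-D'=R-R'$, and $\sum_j((D-j-1)^+)^2=2\binom D3+\binom D2$. Hence
$$V_n=4\,\mathbb E\binom{D_n}3+2\,\mathbb E\binom{D_n}2-2Z(\text{balanced}).$$
By Lemma 8, $Z(\text{balanced})=Z(\text{comb})\,\beta/(1-\beta)$, and (9) follows. □

### 4.3. *The case of equality.*

PROOF OF THEOREM 2. Pass to a subsequence along which $S_n:=\mathbb ED_n^3\to\infty$. Then $\mathbb ED_n^2\le S_n^{2/3}=o(S_n)$. Since $V_n\ge0$, identity (9) gives $\beta\le1/3$.

Now suppose that $\beta=1/3$. Then (9) gives
$$V_n=o(S_n).\tag{10}$$
Fix $m\ge4$ and a plane tree $\tau$ with $m$ leaves, and take $\phi(L)=L^{4-m}$. Below, $C$ depends only on $m$. We compare
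$$\xi=L^{4-m}1_{\{\text{success}\}}\qquad\text{with}\qquad\widetilde\xi=\Bigl(mD^1-\sum_w(j_w+1)\Bigr)^{4-m}1_{\{\max\mathbf j<D^1\}}.$$
The second is the value that $\xi$ would take if all depths were equal to $D^1$. Both are at most $(D^1)^{4-m}$.

The law of $D^1$ does not depend on $\mathbf j$. So $\sum_{\mathbf j}\mathbb E\widetilde\xi=\mathbb EK_\tau(D_n)$ for a deterministic function $K_\tau$, with $K_\tau(d)\le Cd^3$. Riemann sums give
$$\frac{K_\tau(d)}{d^3}\to\kappa_m\,y(\tau),\qquad\kappa_m=\int_{[0,1]^{m-1}}\Bigl(m-\sum_wz_w\Bigr)^{4-m}d\mathbf z>0.$$
Here $y(\tau)$ is the proportion of the $(m-1)!$ orderings of the branch points that increase away from the root. This is the probability of $\tau$ in the plane Yule model. As $S_n\to\infty$,
$$\sum_{\mathbf j}\mathbb E\widetilde\xi=(\kappa_my(\tau)+o(1))S_n.\tag{11}$$

Fix $0<\varepsilon<1/2$. Let $\mathcal B$ be the event that $|D^i-D^1|>\varepsilon D^1$ for some $i$.

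*On $\mathcal B$.* Let $i$ and $i'$ be walks of maximal and minimal depth. Then $D^i-D^{i'}\ge\varepsilon D^i/2$. Consequently,
$$\xi1_{\mathcal B}\le\sum_{i\ne i'}(D^i)^{4-m}\,1_{\{\max\mathbf j<D^i\}}\,1_{\{|D^i-D^{i'}|\ge\varepsilon D^i/2\}}.$$
The law of a pair of walks depends only on its separation height. Summing over the other $m-2$ heights gives a factor of at most $(D^i)^{m-2}$. Hence
$$\sum_{\mathbf j}\mathbb E[\xi;\mathcal B]\le C\sum_j\mathbb E_j\bigl[D^2;|D-D'|\ge\varepsilon D/2\bigr]\le C\varepsilon^{-2}V_n.$$
The same bound holds for $\widetilde\xi$, using the pairs $(1,i)$.

*Off $\mathcal B$.* There are three cases.

- If $\max\mathbf j<(1-\varepsilon)D^1$, the run is successful and $|\xi-\widetilde\xi|\le C\varepsilon(D^1)^{4-m}$. There are at most $(D^1)^{m-1}$ such vectors $\mathbf j$.
- If $\max\mathbf j\ge(1+\varepsilon)D^1$, both variables vanish.
- At most $C(\varepsilon D^1+1)(D^1)^{m-2}$ vectors remain, and for these $|\xi-\widetilde\xi|\le(D^1)^{4-m}$.

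These bounds involve only $D^1$ and $\mathbf j$, so we may sum their expectations. Altogether,
$$\Bigl|Z_\tau-\sum_{\mathbf j}\mathbb E\widetilde\xi\Bigr|\le C\bigl(\varepsilon S_n+\mathbb ED_n^2+\varepsilon^{-2}V_n\bigr).$$
Let $n\to\infty$ and then $\varepsilon\downarrow0$. By (10) and (11), $Z_\tau/S_n\to\kappa_my(\tau)$.

By Lemma 8 and (8), the normalized weights $Z(t)$ give the law of $T_m^\circ$ for every $n\ge m$. So $T_m^\circ$ has the Yule distribution. Exchangeability then determines the law of $T_m$. The converse holds because the Yule model has $\beta=1/3$. □

PROOF OF COROLLARY 3. The group probabilities determine $\beta=\lambda(4,2)-1$. By Lemma 8, they also determine the laws of the $D_n$. So $\beta=1/3$ and $\mathbb ED_n\to\infty$, and Theorem 2 applies. □

## 5. Two limitations.

### 5.1. *No finite set of equations suffices.*

Let $w_n$ be the number of shapes with $n$ leaves. Fix $N$. Keep the Yule laws for $n<N$ and the Yule group probabilities throughout. Then (1), with $n=N$, is a system of $\sum_{m<N}w_m$ linear equations for the $w_N$ shape probabilities of $T_N$.

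By Otter's theorem [11], $w_{n+1}/w_n\to2.48\ldots$. So for large $N$, the solutions form an affine space of dimension at least
$$w_N-\sum_{m<N}w_m\ge0.3\,w_N.$$
The Yule solution has strictly positive entries, so all nearby solutions are probability distributions. Thus Corollary 3 fails when it is truncated at any large $N$. Its truth depends on nonnegativity at arbitrarily large sizes, which enters our proof through (9) and (10).

### 5.2. *Binary branching is essential.*

Let $(\mathcal C_n)$ be a sampling consistent regenerative composition structure [6], such as the $(\alpha,\theta)$ structure of [12]. Given $\mathcal C_n=(n_1,\dots,n_k)$, form the multifurcating tree whose groups are the singletons and a chain of sets of sizes $n_1,\ n_1+n_2,\ \dots,\ n$. Label it uniformly at random.

Eliminating a singleton preserves the model, by sampling consistency. Eliminating a larger group preserves it, by the regenerative property. So there is an infinite-dimensional set of multifurcating families that satisfy Definition 1 and never contain two disjoint groups of size at least two. Among binary families, Theorem 1 shows that only two fail to have full support.
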